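\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\s}{\mathfrak{s}}
\DeclareMathOperator{\lk}{lk}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{The Conway knot generates a summand of the concordance group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We describe the cyclic branched covers of the generalised Conway knots $C_{r,n}$ in terms of braids. We deduce that the Conway knot generates a $\Z$-summand of the smooth concordance group, that every non-trivial $C_{r,n}$ has infinite concordance order and positive stable slice genus, and that for fixed $r\geq 2$ the knots $C_{r,1},C_{r,2},\dots$ are linearly independent.
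\end{abstract}
\maketitle

\section{Introduction}

The smooth \emph{concordance group} $\CC$ consists of oriented knots in $S^3$ under connected sum, modulo the \emph{slice} knots, which bound smooth disks in $B^4$. To show that a knot generates a $\Z$-summand of $\CC$, one needs a homomorphism $\CC\to\Z$ sending it to $\pm1$. This is delicate for the Conway knot $C$, which has trivial Alexander polynomial and a slice mutant. We write $\Sigma_m(K)$ for the $m$-fold cyclic branched cover of a knot $K$, $d$ for the Heegaard Floer correction term, and $\sigma_\omega$ for the Levine--Tristram signatures.

\begin{theorem}\label{thm:summand}
The Conway knot generates a $\Z$-summand of $\CC$. More precisely, if $\s_0$ denotes the spin structure of $\Sigma_4(K)$, then
\[
\varphi(K)=\tfrac12\, d(\Sigma_4(K),\s_0)+\tfrac18\bigl(\sigma_i(K)+\sigma_{-1}(K)+\sigma_{-i}(K)\bigr)
\]
defines a homomorphism $\CC\to\Z$ with $\varphi(C)=\pm1$.
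\end{theorem}

Piccirillo proved that $C$ is not slice \cite{Pic}; see \cite{Kh} for a recent proof from Khovanov homology. Donatone, Kegel, Lewark and Tru\"ol showed that $C$ has infinite order, and asked whether it generates a $\Z$-summand \cite[Theorem~1 and Question~5]{DKLT}. Golla and Pinz\'on-Caicedo gave a second proof of infinite order by showing that $d(\Sigma_4(C))\neq0$. They left open both the value of this number and the question of the summand \cite[Remarks~4.3 and~4.4]{GPC}. We determine the value, and add a signature term so that the resulting homomorphism is integral on all of $\CC$.

Our method applies to the following family.

\begin{definition}\label{def:Crn}
Draw the pretzel link $P(r+1,-r,-r-1,r)$ with four vertical twist columns. Two arcs at the top of the diagram join the first two columns to the last two. The \emph{generalised Conway knot} $C_{r,n}$ is obtained by replacing these arcs with two vertical strands that make $n$ right-handed full twists.
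\end{definition}

See \cite{OSmut} and \cite[Figure~2]{GPC}. These knots have trivial Alexander polynomial, $C_{r,0}$ is the unknot, and $C_{r,-n}$ is the mirror image of $C_{r,n}$. Up to mirroring, the non-trivial ones are those with $r\geq2$ and $n\geq1$, and $C=C_{2,1}$. Baldwin asked whether any of them is slice \cite{Bal}. Golla and Pinz\'on-Caicedo proved that the knots $C_{2,n}$ have infinite order (see also \cite{DKLT}), and conjectured the same for the whole family \cite[Theorem~1.3 and Conjecture~1.4]{GPC}. We prove their conjecture in a stronger form.

\begin{theorem}\label{thm:family}
Let $r\geq2$.
\begin{enumerate}[label=(\alph*)]
\item The knots $C_{r,n}$, $n\geq1$, are linearly independent in $\CC$. In particular, each has infinite order.
\item For every $n\geq1$ there is a constant $c>0$ such that the slice genus satisfies $g_4(C_{r,n}^{\#N})\geq cN$ for all $N\geq 1$.
\item If $r=2$, then each $C_{r,n}$ with $n\geq1$ generates a $\Z$-summand of $\CC$.
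\end{enumerate}
\end{theorem}

As in \cite{GPC}, we obtain surgery descriptions of the branched covers by lifting a curve that encircles the twisted strands. The new point is that the lifts can be read off from braids. In covers of high degree this exhibits a twisted Whitehead link, with the following consequence.

\begin{prop}\label{prop:E7}
Let $r\geq2$, $n\geq1$ and $m\geq2r+2$. Then $\Sigma_m(C_{r,n})$ bounds a simply connected negative definite $4$-manifold whose intersection lattice contains the negative definite lattice $E_7$.
\end{prop}

In the four-fold cover, the same description gives a bound in the other direction.

\begin{prop}\label{prop:upper}
For every $n\geq1$, we have $|d(\Sigma_4(C_{2,n}))|\leq2$.
\end{prop}

Parts (a) and (b) of Theorem~\ref{thm:family} involve no computer calculation. Theorem~\ref{thm:summand} and part~(c) use the non-vanishing result of \cite{GPC}, which rests on a computer calculation of one $\tau$ invariant. We do not know whether $C_{r,n}$ generates a summand when $r\geq3$, or whether there are relations between knots with different $r$. So the following remains open.

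\begin{question}
Do the knots $C_{r,n}$ with $r\geq2$ and $n\geq1$ form a basis of a $\Z^\infty$-summand of $\CC$?
\end{question}

\subsection*{Organisation}
Section~\ref{sec:tools} contains three general lemmas relating branched covers to concordance. Section~\ref{sec:lifts} describes the covers of $C_{r,n}$. We prove Proposition~\ref{prop:E7} and Theorem~\ref{thm:family}(a),(b) in Section~\ref{sec:whitehead}, and the remaining statements in Section~\ref{sec:four}.

\section{Correction terms, definite fillings, and concordance}\label{sec:tools}

Manifolds are smooth, compact and oriented, and a cobordism from $Y$ to $Y'$ has boundary $-Y\sqcup Y'$. Homology spheres are integral. Correction terms have coefficients in $\F_2$ unless a field is specified. For a prime power $m$, the map $K\mapsto\Sigma_m(K)$ preserves connected sums and sends slice knots to boundaries of rational homology balls.

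We will use the twisted correction terms $\underline d$ of Behrens and Golla, which extend $d$ to all $3$-manifolds with a torsion spin$^c$ structure. If $(W,\s)$ is a negative semidefinite spin$^c$ cobordism from a homology sphere $Y$ to a connected $3$-manifold $Y'$, and $c_1(\s)$ is torsion on $Y'$, then over any field
\begin{equation}\label{eq:BG}
c_1(\s)^2+b_2^-(W)\leq 4\underline d(Y',\s|_{Y'})+2b_1(Y')-4d(Y)
\end{equation}
by \cite[Theorem~4.1]{BG}. A negative definite unimodular lattice of rank $b$ that is not diagonalisable has a characteristic vector of square greater than $-b$ \cite{Elk}. So a homology sphere that bounds such a lattice has $d>0$ over every field.

The first lemma is the analogue for four-fold covers of congruences known for covers of prime degree \cite{MO,BH}.

\begin{lemma}\label{lem:phi}
The map $\varphi$ of Theorem~\ref{thm:summand} is a homomorphism $\CC\to\Z$.
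\end{lemma}

\begin{proof}
The correction term $d(\Sigma_4(K),\s_0)$ is a concordance homomorphism \cite{Jab}, and so are the signatures at roots of unity of prime power order. Let $W$ be the four-fold cover of $B^4$ branched along a pushed-in Seifert surface of $K$. It is simply connected, its intersection form is even, and its signature is $\sigma(W)=\sigma_i(K)+\sigma_{-1}(K)+\sigma_{-i}(K)$ \cite{Kau,AK}. So $W$ is spin, and its spin structure restricts to the unique spin structure $\s_0$. By \cite[Theorem~1.2]{OSabs}, we have $d(\Sigma_4(K),\s_0)\equiv-\sigma(W)/4 \pmod{2\Z}$. Hence $\varphi(K)\in\Z$.
\end{proof}

The second lemma is the argument that Nozaki, Sato and Taniguchi use for $1/n$-surgeries on a knot \cite{NST}.

\begin{lemma}\label{lem:indep}
Let $Y_1,Y_2,\dots$ be homology spheres. Suppose that each $Y_n$ bounds a simply connected negative definite $4$-manifold with non-diagonalisable intersection form, and that there is a simply connected negative definite cobordism from $Y_n$ to $Y_{n+1}$. Then no non-trivial linear combination of the $Y_n$ bounds a rational homology ball.
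\end{lemma}

\begin{proof}
The invariant $r_0(Y)\in(0,\infty]$ has the following properties \cite[Theorems~1.1 and~1.2]{NST}.
\begin{enumerate}[label=(\roman*)]
\item If $W$ is negative definite and $\partial W=Y\sqcup-Y'$, then $r_0(Y')\leq r_0(Y)$. The inequality is strict if $\pi_1(W)=1$ and $r_0(Y)<\infty$.
\item $r_0(Y\#Y')\geq\min\{r_0(Y),r_0(Y')\}$, and $r_0(S^3)=\infty$.
\item If Fr\o yshov's instanton invariant satisfies $h(Y)>0$, then $r_0(-Y)<\infty$.
\end{enumerate}
The non-diagonalisable filling gives $h(Y_n)>0$ by \cite[Theorem~3]{Fro}. Therefore
\[
r_0(Y_n)=\infty\quad\text{for all $n$},\qquad \infty>r_0(-Y_1)>r_0(-Y_2)>\cdots.
\]
Suppose that $a_1Y_1\#\cdots\#a_NY_N$ bounds a rational homology ball, where we may assume $a_N>0$. Then $-Y_N$ is rationally homology cobordant to a connected sum $Y'$ of copies of $Y_N$ and of $\pm Y_n$ with $n<N$. Property (ii) gives $r_0(Y')>r_0(-Y_N)$, which contradicts~(i).
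\end{proof}

Correction terms of branched covers do not bound the slice genus directly. The third lemma shows that they do after division by the torsion order of Floer homology. We write $u$ for the Floer homology variable.

\begin{lemma}\label{lem:stable}
Let $K$ be a knot with trivial Alexander polynomial, let $p$ be an odd prime, and let $Y=\Sigma_p(K)$. Choose $M\geq1$ such that $u^M$ annihilates $HF_{\mathrm{red}}(Y;\F_p)$. Then, for all $N\geq1$,
\[
g_4(K^{\#N})\geq\frac{|d(Y;\F_p)|}{2M(p-1)}\,N.
\]
\end{lemma}

\begin{proof}
We work over $\F_p$. After mirroring, we may assume $d(Y)\geq0$. Put $Y'=\Sigma_p(K^{\#N})=Y^{\#N}$, $G=\Z/p$ and $j=(p-1)g_4(K^{\#N})/2$. We need three facts from the theory of Baraglia and Hekmati \cite{BH}; see also \cite[Sections~3 and~4]{Bar}.
\begin{enumerate}[label=(\roman*)]
\item The Seiberg--Witten--Floer cohomology $H$ of $Y'$ is a graded $\F_p[u]$-module, with $\deg u=2$, dual to $HF^+(Y')$. If $T$ is its torsion submodule, then $H/T$ is free on one generator of degree $d(Y')$.
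\item The $G$-equivariant version $H_G$ has a filtration $H_G=F^0\supset F^1\supset\cdots$ by submodules, coming from a spectral sequence with $E_2^{a,b}=H^a(G;H^b)$. After inverting $u$, the spectral sequence degenerates at $E_2$.
\item Since the signatures of $K$ vanish, their slice genus bound says that the equivariant correction term $d_{G,S^j}(Y')$ is at most $0$. By the definition of that term, there is $x\in H_G$ of degree at most $2j$ whose image in $u^{-1}H_G$ has filtration level exactly $2j$.
\end{enumerate}
The K\"unneth formula for $HF^-$ shows that $u^MT=0$, independently of $N$.

Suppose that $y\in F^a$ is homogeneous and that its image in $u^{-1}H_G$ has filtration level greater than $a$. We claim that $u^My\in F^{a+1}$. Represent $y$ by $\bar y\in H^a(G;H)$. By (ii), $\bar y$ maps to zero in $H^a(G;u^{-1}H)$. In each degree, $H/T\to u^{-1}H$ is an isomorphism or has zero source. So $\bar y$ already vanishes in $H^a(G;H/T)$, and therefore comes from $H^a(G;T)$. Thus $u^M\bar y=0$, proving the claim.

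Applying the claim $2j$ times gives $u^{2jM}x\in F^{2j}$. This element is represented by a class in $H^{2j}(G;H^b)$ that survives inverting $u$, where $b=\deg x+4jM-2j\leq4jM$. So $(H/T)^b\neq0$, and $Nd(Y)=d(Y')\leq b\leq4jM$, as required.
\end{proof}

\section{Lifting the twist}\label{sec:lifts}

Fix $r\geq2$ and let $U=C_{r,0}$, an unknot. Let $D$ be a horizontal disk that meets $U$ once in each of the two vertical strands of Definition~\ref{def:Crn}. Let $\alpha\subset D$ be the arc joining these two points, and let $\gamma=\partial D$. Then $\lk(\gamma,U)=0$, and $C_{r,n}$ is obtained from $U$ by $(-1/n)$-surgery on $\gamma$.

In $\Sigma_m(U)=S^3$, the arc $\alpha$ lifts to arcs $\alpha_j$, $j\in\Z/m$, with common endpoints. We call them \emph{strands}. The preimage $\widetilde D$ of $D$ is a planar surface made of two disks and one band along each strand. Its boundary consists of the lifts $\gamma_j$ of $\gamma$, where $\gamma_j$ runs along $\alpha_j$ and $\alpha_{j+1}$.

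Recall the following formula \cite[Section~7C]{Rol}. If $K$ is obtained from an unknot by $(-1)$-surgery on an unknotted curve $\eta$ that has linking number zero with it, then the symmetrised Alexander polynomial of $K$ is
\begin{equation}\label{eq:alex}
\Delta_K(t)=1-\Lambda_\eta(t),\qquad \Lambda_\eta(t)=\sum_{k\in\Z}\lk(\eta_0^+,\eta_k)\,t^k.
\end{equation}
Here the $\eta_k$ are the lifts of $\eta$ to the infinite cyclic cover, and $\eta_0^+$ is the lift of the $0$-framed push-off. Linking numbers in the $m$-fold branched cover are obtained by reducing $\Lambda_\eta$ modulo $t^m-1$.

\begin{lemma}\label{lem:surgery}
All linking numbers among the $\gamma_j$ and their push-offs in $\widetilde D$ vanish. For $n\geq1$, the homology sphere $\Sigma_m(C_{r,n})$ bounds the negative definite manifold $X_n$ obtained from $B^4$ by attaching $(-1)$-framed $2$-handles along $n$ parallel copies of each $\gamma_j$. The negative definite cobordism $X_{n+1}\setminus\operatorname{int}X_n$ is simply connected.
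\end{lemma}

\begin{proof}
Since $C_{r,1}$ has trivial Alexander polynomial, \eqref{eq:alex} gives $\Lambda_\gamma=0$. So $\Sigma_m(C_{r,n})$ is the result of $(-1/n)$-surgery on every $\gamma_j$, which is $\partial X_n$. Let $\mu_j$ and $\lambda_j$ be the meridian and longitude of $\gamma_j$. The fundamental group of the cobordism is the quotient of the link group by the relations $\mu_j=\lambda_j^n$ and $\lambda_j=1$, so it is trivial.
\end{proof}

To understand the strands, we cut the theta-curve $U\cup\alpha$ in half. A sphere $S$ separating the first two columns from the last two meets $\alpha$ once and $U$ twice. Collapsing the right side of $S$ to a point $Q$ gives a theta-curve $U'\cup\beta$. Here $U'$ is the unknot $P(r+1,-r)$, and $\beta$ runs through the outer region of its diagram, from a point $P$ on the top outer arc to the point $Q$ on the bottom outer arc.

The reflection of the left half in $S$ has columns $(r,-r-1)$, whereas the right half has columns $(-r-1,r)$. The two columns of a half are exchanged by a half-turn about the vertical axis of its diagram. This half-turn fixes $\beta$, which we may place on the axis, and exchanges the two ends of $U'$ at $Q$. Hence:
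\begin{itemize}
\item[($*$)] $U\cup\alpha$ is obtained by gluing the left half to its mirror image by the half-turn $\rho$ of $S$ that fixes $S\cap\alpha$ and exchanges the two points of $S\cap U$.
\end{itemize}
In $\Sigma_m(U)$, the preimage of $S$ is a sphere that meets the branch locus in its poles and the strands in $m$ equally spaced points on its equator. The lift of $\rho$ is the half-turn that exchanges the poles and sends the $j$-th point to the $(-j)$-th.

\begin{lemma}\label{lem:monotone}
The unknot $U'$ is the binding of an open book with disk pages, indexed by $\R/\Z$, such that the interior of $\beta$ is transverse to the pages and meets the page $0$ exactly $r-1$ times.
\end{lemma}

\begin{proof}
In $\Sigma_2(U')=S^3$, the arc $\beta$ lifts to a strongly invertible knot. Its exterior is the double branched cover of the tangle formed by the two columns, so it is Seifert fibred over a disk with two singular fibres, of orders $r$ and $r+1$ \cite{Mon}. The knot is therefore the torus knot $T_{r,r+1}$, up to mirroring, and its strong inversion is unique up to conjugacy \cite{Sak}. So we may take the knot to be $\phi\mapsto(e^{ir\phi},e^{i(r+1)\phi})/\sqrt2$, the inversion to be complex conjugation, and $\beta$ to be the image of $0\leq\phi\leq\pi$.

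Write points of $S^3$ as $x+iy$ with $x,y\in\R^2$. The axis is $\{y=0\}$. The quotient has an open book whose pages are indexed by the line $\R y$ and parametrised by $x$. Along $\beta$, the vector $y$ is proportional to $(\sin r\phi,\sin(r+1)\phi)$. The derivative of its argument has the sign of
\[
(r+1)\sin r\phi\cos(r+1)\phi-r\cos r\phi\sin(r+1)\phi=\tfrac12\bigl(\sin(2r+1)\phi-(2r+1)\sin\phi\bigr),
\]
which is negative for $0<\phi<\pi$. The page where the first coordinate of $y$ vanishes is met at $\phi=\pi/r,\dots,(r-1)\pi/r$.
\end{proof}

Identify the pages with the unit disk in $\mathbb C$, so that $P=1$ and $Q=-1$, and regard the page index as time, increasing from $P$ to $Q$. Then $\beta$ is the path of a point $q(t)$ that crosses the disk during a subinterval of $(0,r)$. Extend $q$ to all of $\R$ by letting it arrive from $+\infty$ and leave towards $-\infty$ along the real axis. Put $q_j(t)=q(t-j)$.

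For a finite set $I\subset\Z$, the paths $q_j$ with $j\in I$ form a pure braid $b_I$. At both ends, its points lie on the real axis in increasing order of $j$. For $k\geq1$, let $\ell_k$ be the winding number of $q_k-q_0$, so that $b_{\{j,j+k\}}=\sigma_1^{2\ell_k}$ in terms of the Artin generators $\sigma_i$. Note that
\begin{equation}\label{eq:window}
\text{for $i<j$, the points $q_i$ and $q_j$ are both in the disk only if $j<t<i+r$.}
\end{equation}
In particular, $\ell_k=0$ for $k\geq r$.

We view braids in $S^2\times[0,1]$, where $S^2=\mathbb C\cup\{\infty\}$. The \emph{suspension} of a braid is the graph in $S^3$ obtained by coning off both ends.

\begin{lemma}\label{lem:braid}
Let $I\subset\{0,\dots,m-r\}$.
\begin{enumerate}[label=(\alph*)]
\item In $\Sigma_m(U')$, the lifts of $\beta$ indexed by $I$ form the suspension of $b_I$.
\item In $\Sigma_m(U)$, the strands indexed by $I$ form the suspension of $b_I\,\rho(b_{-I})^{-1}$, where $\rho(\sigma_i)=\sigma_{|I|-i}$.
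\end{enumerate}
In both cases, the cones on the real circle are disks transverse to the branch locus at the two vertices.
\end{lemma}

\begin{proof}
The pages of $\Sigma_m(U')$ are indexed by $\R/m\Z$, and the interiors of the lifts indexed by $I$ miss the page $0$. Cut along this page. The lifts then lie in $D^2\times[0,m]$, starting on the segment $\{1\}\times[0,m]$ and ending on $\{-1\}\times[0,m]$. These segments are collapsed to $P$ and $Q$. Drag the starting points down to time $0$ and the endpoints up to time $m$, lining them up in order along the real axis outside the disk. The result is $b_I$, and the real circle corresponds to the equator around each vertex. This proves (a).

By ($*$), the right half of $\alpha_j$ is the mirror image of the lift of $\beta$ with index $-j$, traversed backwards. Reflecting a braid in a level sphere inverts it. The gluing map acts as $z\mapsto-z$, which sends $\sigma_i$ to $\sigma_{|I|-i}$. This proves (b).
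\end{proof}

\begin{remark}
Gluing by the identity instead of $\rho$ gives the Kinoshita--Terasaka knots, which are ribbon. For them, the braid in (b) is the trivial braid $b_Ib_I^{-1}$.
\end{remark}

\begin{lemma}\label{lem:linking}
There is a sign $\epsilon$ such that $\ell_k=\epsilon(-1)^k\lceil(r-k)/2\rceil$ for $1\leq k\leq r$. In particular, $|\ell_{r-1}|=1$ and $|\ell_1-\ell_2|=r-1$.
\end{lemma}

\begin{proof}
The band move on $U'$ along $\beta$, in the plane of the diagram, respects orientations. It produces $L=T_{2,r+1}\#T_{2,-r}$, with the two arcs of each column oriented in parallel. Let $\eta$ bound a thin disk that contains $\beta$ and is transverse to this band. By \eqref{eq:alex} and the skein relation, $\Lambda_\eta(t)=\pm(t^{1/2}-t^{-1/2})\Delta_L(t)$. Put $z=-t$. Up to sign and a power of $z$, we have $\Delta_L=(1-z^r)(1-z^{r+1})/(1-z)^2$, and so
\[
\frac{\Lambda_\eta(t)}{2-t-t^{-1}}=\pm z^{1-r}\,\frac{(1-z^r)(1-z^{r+1})}{(1-z)(1-z^2)}.
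\]
The right side is a symmetric Laurent polynomial. For $1\leq k\leq r$, its coefficient of $z^{-k}$, and hence of $z^k$, is $\pm\lceil(r-k)/2\rceil$, with a fixed sign.

The lift $\eta_k$ runs along the $k$-th and $(k+1)$-st lifts of $\beta$. By Lemma~\ref{lem:braid}(a), with $m$ large, we get $\lk(\eta_0,\eta_k)=\pm(2\ell_k-\ell_{k-1}-\ell_{k+1})$ for $k\geq2$, again with a fixed sign. Descending induction on $k$ now shows that, up to one overall sign, $\ell_k$ is the coefficient of $t^k$ in $\Lambda_\eta(t)/(2-t-t^{-1})$ for all $k\geq1$.
\end{proof}

\section{Whitehead links in covers of high degree}\label{sec:whitehead}

Let $W_k$ be the plat closure of the $4$-braid $\sigma_2^2\sigma_1^{2k}\sigma_2^{-2}$. The unlink $W_0$ and a circle around the twist region $\sigma_1^{2k}$ together form the Borromean rings. So $W_k$ is the twisted Whitehead link obtained from the Borromean rings by $(-1/k)$-surgery on one component.

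Let $\delta_j\subset\widetilde D$ be the curve that runs along $\alpha_j$ and $\alpha_{j+2}$. It is a band sum of $\gamma_j$ and $\gamma_{j+1}$.

\begin{lemma}\label{lem:whitehead}
If $m\geq2r+2$, then $\delta_0\cup\gamma_{r+1}$ and $\gamma_0\cup\delta_r$ are the links $W_{r-1}$ and $W_{1-r}$, in some order.
\end{lemma}

\begin{proof}
Let $I=\{0,2,r+1,r+2\}$. By Lemma~\ref{lem:braid}(b), the link $\delta_0\cup\gamma_{r+1}$ is the plat closure of $b_I\,\rho(b_{-I})^{-1}$. By \eqref{eq:window}, only consecutive elements of $I$ give points that are in the disk together. They do so within the disjoint time intervals $(2,r)$, $(r+1,r+2)$ and $(r+2,2r+1)$, in this order. The same reasoning applies to $-I$. Writing $e=\ell_{r-1}=\pm1$, we get
\[
b_I=\sigma_1^{2\ell_2}\sigma_2^{2e}\sigma_3^{2\ell_1},\qquad b_{-I}=\sigma_1^{2\ell_1}\sigma_2^{2e}\sigma_3^{2\ell_2},
\]
and therefore
\[
b_I\,\rho(b_{-I})^{-1}=\sigma_1^{2\ell_2}\,\sigma_2^{2e}\,\sigma_3^{2\ell_1}\sigma_1^{-2\ell_2}\,\sigma_2^{-2e}\,\sigma_3^{-2\ell_1}.
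\]
The first and last factors do not affect the plat closure. In the spherical braid group on four strands, $\sigma_3^2$ and $\sigma_1^2$ differ by the central full twist, which does not affect it either. So the link is the plat closure of $\sigma_2^{2e}\sigma_1^{2(\ell_1-\ell_2)}\sigma_2^{-2e}$. Turning it upside down if $e=-1$, we find $W_{\ell_1-\ell_2}$.

For $\gamma_0\cup\delta_r$ we use $I=\{0,1,r,r+2\}$. This exchanges the roles of $\ell_1$ and $\ell_2$, and gives $W_{\ell_2-\ell_1}$. Lemma~\ref{lem:linking} completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:E7}]
Write $B(a,b,c)$ for the surgery on the Borromean rings with coefficients $a,b,c$, and put $k=r-1\geq1$. Sliding the handle of $X_n$ on $\gamma_j$ over the handle on $\gamma_{j+1}$ gives a $(-2)$-framed handle on $\delta_j$. By Lemma~\ref{lem:whitehead}, $X_n$ thus has a handle decomposition in which two of the $2$-handles are attached along $W_k$, with framings $-2$ and $-1$. The other $2$-handles form a negative definite cobordism from $B(-2,-1,-1/k)$ to $\Sigma_m(C_{r,n})$.

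Attaching $k-1$ further $(-1)$-framed $2$-handles along parallel copies of the third Borromean component gives a negative definite cobordism from $B(-2,-1,-1)$ to $B(-2,-1,-1/k)$. Blowing down twice shows that $B(-2,-1,-1)$ is $(-2)$-surgery on the left-handed trefoil. This manifold bounds the negative definite $E_7$ plumbing.

Glue the plumbing to the two cobordisms. The gluing is along rational homology spheres, so the result is negative definite. It has only $0$- and $2$-handles, so it is simply connected.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:family}(a) and (b)]
Choose a prime $p\geq2r+2$ and put $Y_n=\Sigma_p(C_{r,n})$. The lattice $E_7$ does not embed in any diagonal unimodular definite lattice, so the filling of $Y_n$ from Proposition~\ref{prop:E7} is not diagonalisable. Together with Lemma~\ref{lem:surgery}, this verifies the hypotheses of Lemma~\ref{lem:indep}, and (a) follows. It also gives $d(Y_n;\F_p)>0$, so (b) follows from Lemma~\ref{lem:stable}.
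\end{proof}

\begin{remark}
Infinite order needs only Proposition~\ref{prop:E7} and Donaldson's theorem \cite{Don}. If $C_{r,n}^{\#N}$ were slice, we could close up $N$ copies of the filling with a rational homology ball, and obtain a closed definite $4$-manifold whose lattice contains $E_7$. For the Conway knot, the seven-fold cover suffices. Donaldson's theorem was earlier applied to three-fold covers to separate pretzel links from their ribbon mutants in \cite{AKPR}.
\end{remark}

\section{The four-fold cover}\label{sec:four}

We now take $r=2$ and $m=4$. Every page meets some strand, so Lemma~\ref{lem:braid} does not apply to the set of all four strands. We describe them by clasps instead.

At each integer time, exactly one of the points $q_j$ is in the disk. Between the times $j+1$ and $j+2$, the points $q_j$ and $q_{j+1}$ make $e=\ell_1=\pm1$ full twists. We may assume that all points move along the real axis apart from these twists. The real diameters of the pages form a $2$-sphere. So the preimage of $\beta$ is obtained from a planar graph on this sphere by inserting, for each $j\in\Z/4$, a clasp $c_j$ of sign $e$ along a chord from the $j$-th edge to the $(j+1)$-st. On the $j$-th edge, $c_{j-1}$ comes before $c_j$.

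By ($*$), the right half contributes a clasp $\bar c_j$ of sign $-e$ between $\alpha_j$ and $\alpha_{j+1}$. The reflection reverses the order of the two clasps on each strand, and $\rho$ reverses it again. Thus the union of the strands is a planar graph with eight clasps inserted along chords, and
\begin{equation}\label{eq:order}
\text{the clasps occur along $\alpha_j$ in the order } c_{j-1},\ c_j,\ \bar c_{j-1},\ \bar c_j.
\end{equation}

The next lemma is close to the band description in \cite[Remark~4.2]{GPC}.

\begin{lemma}\label{lem:genus}
The link $L=\gamma_0\cup\gamma_2\cup\gamma_3$ bounds disjoint surfaces in $B^4$ of genera $2$, $0$ and $0$.
\end{lemma}

\begin{proof}
The link $L$ runs along $\alpha_1$ only once, as part of $\gamma_0$. So a clasp between $\alpha_1$ and another strand can be removed by a band move on $\gamma_0$, which splits off a small meridian of that strand.

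First remove $c_0$ and $\bar c_1$ in this way. By \eqref{eq:order}, the remaining clasps can be placed at distinct levels in the order $c_1,c_2,c_3,\bar c_2,\bar c_3,\bar c_0$. The graph is then the suspension of the spherical braid
\[
A_1A_2A_3A_2^{-1}A_3^{-1}A_0^{-1},
\]
where $A_j$ makes $e$ full twists in the points $j$ and $j+1$, along the arc of the equator between them. On the four-punctured sphere, a curve around two of the points is also a curve around the other two. So $A_2=A_0$ and $A_3=A_1$ modulo the central full twist, and the graph is the suspension of
\[
A_1A_0A_1A_0^{-1}A_1^{-1}A_0^{-1}.
\]
Each letter is now a clasp involving $\alpha_1$. Remove the third and sixth letters by two more band moves. The remaining braid $A_1A_0A_0^{-1}A_1^{-1}$ is trivial.

We have split off two meridians of $\alpha_0$, from $c_0$ and from the sixth letter, and two meridians of $\alpha_2$, from $\bar c_1$ and from the third letter. In each pair the signs are opposite, so the pair can be capped off by an annulus around the strand. Four bands and two annuli give a cobordism of genus $2$ from $\gamma_0$ to a knot $\gamma_0'$, disjoint from the annuli traced out by $\gamma_2$ and $\gamma_3$.

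The link $\gamma_0'\cup\gamma_2\cup\gamma_3$ runs along a planar graph. It is determined by the numbers of full twists in the bands along $\alpha_0$ and $\alpha_3$. Up to sign, these are $\lk(\gamma_0',\gamma_3)=\lk(\gamma_0,\gamma_3)$ and $\lk(\gamma_2,\gamma_3)$, which vanish by Lemma~\ref{lem:surgery}. So the link is an unlink, and we cap it off with three disks.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
Let $Y=\Sigma_4(C_{2,n})$, and let $F$ be a closed surface of genus $2$. We will construct a cobordism from $Y$ to $F\times S^1$ whose intersection form is zero.

By Lemma~\ref{lem:surgery}, $Y$ is obtained by $(-1)$-surgery on $4n$ disjoint curves in the interior of $\widetilde D$. Let $V$ be the cobordism obtained from $Y$ by attaching $0$-framed $2$-handles along $L$. Since all linking numbers vanish, the intersection form of $V$ is zero. In the $0$-surgery $S^3_0(L)$, three boundary components of $\widetilde D$ are capped off, so that $\widetilde D$ becomes a disk. The $4n$ curves lie on this disk, so they form a $(-1)$-framed unlink in a ball. Hence the outgoing boundary of $V$ is $S^3_0(L)$.

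Let $X$ be the $4$-manifold obtained from $B^4$ by attaching $0$-framed $2$-handles along $L$. Its intersection form is zero. By Lemma~\ref{lem:genus}, it contains a copy of $F$ and two spheres, pairwise disjoint and with trivial normal bundles, each meeting one cocore once and missing the others. Let $E$ be their exterior in $X$. The three surfaces pair trivially with $H_2(X)$, so $H_1(E)\cong\Z^3$ is freely generated by their meridians. In particular, $H_1(S^3_0(L))\to H_1(E)$ is injective.

Glue $V$ to $-E$ along $S^3_0(L)$, and fill the two boundary components $S^2\times S^1$ with copies of $B^3\times S^1$. This gives a cobordism $Z$ from $Y$ to $F\times S^1$. By the Mayer--Vietoris sequence and the injectivity just noted, $H_2(Z)$ is generated by $H_2(V)$ and $H_2(E)$. So the intersection form of $Z$ is zero. It follows that the first Chern class of any spin$^c$ structure evaluates evenly on $H_2(Z)$, and we may choose $\s$ with $c_1(\s)$ torsion.

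The torsion spin$^c$ structure of $F\times S^1$ has $\underline d=-\frac12$ \cite[Section~6]{BG}, and $b_1(F\times S^1)=5$. So \eqref{eq:BG} reads $0\leq-2+10-4d(Y)$, that is, $d(Y)\leq2$. The manifold $-Z$ is also negative semidefinite, and $F\times S^1$ has an orientation-reversing diffeomorphism. Hence $d(-Y)\leq2$ as well.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:summand} and Theorem~\ref{thm:family}(c)]
Let $K=C_{2,n}$ with $n\geq1$. Golla and Pinz\'on-Caicedo proved that $d(\Sigma_4(K))\neq0$ \cite[proofs of Theorems~1.2 and~1.3]{GPC}. The correction term of a homology sphere is even, so Proposition~\ref{prop:upper} gives $d(\Sigma_4(K))=\pm2$. The signatures of $K$ vanish because its Alexander polynomial is trivial. Thus $\varphi(K)=\pm1$, and Lemma~\ref{lem:phi} gives $\CC=\Z[K]\oplus\ker\varphi$.
\end{proof}

\end{document}
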